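\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm,graphicx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\new}{\reflectbox{\textsf{N}}}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\eq}{\approx}
\newcommand{\An}{\forall_{\!\nu}}
\newcommand{\En}{\exists_{\nu}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\Name}{\mathbb{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NLseq}{\ensuremath{NL^{\Rightarrow}}}
\newcommand{\rel}[1]{\mathit{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{The Classical Decision Problem for Nominal Logic}
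\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nominal logic adds swapping, freshness and a quantifier over fresh names to first-order logic. Its axioms are incomplete for nominal sets, the intended models, and its decision procedures have mostly been confined to constraints between terms.

In this article we classify the prefix classes of relational nominal logic, counting data quantifiers singly and name quantifiers in blocks. For each class, satisfiability in nominal sets is decidable or is complete for one of $\Sigma^0_1$, $\Pi^0_1$, $\Sigma^0_2$ and $\Sigma^1_1$. There are exactly two maximal decidable classes, and they are also the maximal classes with decidable consistency. One is NEXPTIME-complete. The other, a nominal version of Ackermann's class, is decidable but not primitive recursive. The axioms are complete for precisely those classes in which no existential name quantifier follows a universal quantifier.
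\end{abstract}

\section{Introduction}

Pitts' nominal logic~\cite{pitts} is a first-order theory of names and binding, drawn from the permutation model of Gabbay and Pitts~\cite{gp}. Cheney~\cite{cheney13} gave it a sequent calculus \NLseq{} with simple rules for the fresh-name quantifier $\new$, and proved cut-elimination and equivalence with Pitts' axioms. He also pointed out what the calculus leaves open. Proof search must still cope with equality and freshness, and methods such as nominal unification handle only special cases.

Two basic questions arise. When can derivability in nominal logic be decided? And when does derivability coincide with truth in nominal sets?

For first-order logic, the first question is the \emph{classical decision problem}~\cite{bgg}. In relational signatures with equality, satisfiability has two maximal decidable prefix classes: the Bernays--Sch\"onfinkel--Ramsey class $\exists^*\forall^*$ and the Ackermann class $\exists^*\forall\exists^*$. Both have the finite model property and are NEXPTIME-complete. However, neither decision procedure applies to nominal logic. Swapping is a function symbol, and the axiom that supplies fresh names has prefix $\forall^*\exists$.

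In this article we answer both questions for all relational prefix classes, with name quantifiers counted in blocks (Theorem~\ref{thm:main}). Both classical classes have decidable nominal versions, in which $\new$ may occur anywhere. The Ackermann class changes character, though. By equivariance, the formula $R(x,y)\wedge\neg R(x',y')$ implies that \emph{no permutation at all} carries $(x,y)$ to $(x',y')$. When $x$ and $y$ are invariant under alternating groups, this hidden quantifier can force two arbitrarily large sets of names to be equal. As a result the class has no primitive recursive decision procedure, and a satisfiable sentence in it may need infinitely many orbits. Our main technical result is that it is nevertheless decidable.

\section{Background}

\subsection{Axioms and models}

As in~\cite{cheney13}, a signature has name types $\nu$, data types $\delta$, relation symbols, and function symbols whose results have data types. Our signatures are finite. The logic supplies abstraction types $\ab{\nu}\tau$, swapping $(a\;b)t$, abstraction $\ab{a}t$, equality $t\eq u$ and freshness $a\fresh t$. Pitts' axioms amount to the following~\cite{pitts,cheney06}.
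\begin{itemize}
\item Swappings generate an action of the finite, type-preserving permutations of names. On names this is the usual action. All symbols, including $\fresh$, are equivariant.
\item Swapping two names fresh for $x$ fixes $x$. Between names, freshness is distinctness. Every tuple has a fresh name of each name type.
\item Every value of abstraction type has the form $\ab{a}x$. Moreover, $\ab{a}x\eq\ab{b}y$ holds iff either $a\eq b$ and $x\eq y$, or $b\fresh x$ and $y\eq(a\;b)x$.
\end{itemize}
If $\bar z$ includes the free variables of $\new a.\phi$, then
\begin{equation}\label{eq:new}
\new a.\phi\iff\exists a.(a\fresh\bar z\wedge\phi)\iff\forall a.(a\fresh\bar z\supset\phi).
\end{equation}
We take data types to be nonempty. An \emph{$NL$-model} is a first-order model of the axioms, and a sentence is \emph{consistent} if it has one. By G\"odel's completeness theorem, consistency is $\Pi^0_1$. By~\cite{cheney13}, it means that the sentence cannot be refuted in \NLseq{} (in a context with a variable of each data type).

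A set of names \emph{supports} $x$ if every permutation fixing the set pointwise fixes $x$. A \emph{nominal model} is an $NL$-model with countably many names in which every element $x$ has a least finite support $\supp x$, and $a\fresh x$ means $a\notin\supp x$. A sentence is \emph{satisfiable} if it has a nominal model. A nominal model is \emph{orbit-finite} if its data elements form finitely many orbits. Such models have finite descriptions, so they can be listed, and truth in them is decidable (see~\cite{bkl} for representations). We call two objects \emph{conjugate} if some permutation carries one to the other.

\subsection{Prefix classes}

Except in Section~\ref{sec:complete} and Remark~\ref{rem:abs}, we use one name type $\nu$, one data type $\delta$, and arbitrary relation symbols over these two types. Swapping, equality and freshness are always available. We write $\Name$ for the set of names and $G$ for its group of finite permutations.

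A \emph{pattern} is a word over $\forall,\exists,\An,\En$. The letters $\forall,\exists$ stand for a single quantifier over data. The letters $\An,\En$ stand for a block of any number of quantifiers over names. A pattern \emph{contains} its scattered subwords and \emph{avoids} all other words.

The class $[w]$ consists of the prenex sentences whose prefix matches a subword of $w$, once every $\new$ and then an initial run of existential quantifiers have been deleted. The initial run accounts for the typing context of a sequent. We say that
\begin{itemize}
\item $w$ \emph{picks names} if it contains $\An\En$ or $\forall\En$;
\item $w$ \emph{copies} if it contains $\forall\forall\exists$, $\forall\exists\forall$ or $\forall\exists\An$.
\end{itemize}

\begin{theorem}[Classification]\label{thm:main}
Satisfiability for $[w]$ is
\begin{enumerate}
\item decidable, if $w$ neither picks names nor copies;
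\item $\Pi^0_1$-complete, if $w$ copies and does not pick names;
\item $\Sigma^0_2$-complete, if $w$ copies and picks names but avoids $\forall\En$;
\item $\Sigma^1_1$-complete, if $w$ contains both $\forall\exists$ and $\forall\En$;
\item $\Sigma^0_1$-complete otherwise.
\end{enumerate}
In case 1 the problem is in NEXPTIME if $w$ avoids $\forall\exists$, and is Ackermann-hard if $w$ contains $\forall\exists$. Consistency for $[w]$ is decidable exactly in case 1. Consistency and satisfiability coincide on $[w]$ exactly when $w$ does not pick names.
\end{theorem}

The decision procedures are uniform in $w$. Hence there are two maximal decidable classes, given by the patterns
\[
\{\exists,\An\}^*\,\{\forall,\An\}^*
\qquad\text{and}\qquad
\{\exists,\An\}^*\,\forall\,\An\,\exists^*.
\]
We call them the \emph{nominal Ramsey class} and the \emph{nominal Ackermann class}.

Section~\ref{sec:hiding} proves completeness and the simpler upper bounds. Section~\ref{sec:ack} decides the nominal Ackermann class. Section~\ref{sec:lower} gives the lower bounds and finishes the proof of Theorem~\ref{thm:main}.

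The closest earlier work concerns completeness. Pitts~\cite{pitts} observed that his axioms are incomplete for nominal sets. Cheney~\cite{cheney06} proved completeness for a wider class of models and a Herbrand theorem for nominal-universal theories. Clouston and Pitts~\cite{cp} proved completeness for nominal equational logic. Gabbay~\cite{gabbay12} obtained finite-support results for permissive-nominal systems by abstracting infinitely many names from a model; our Lemma~\ref{lem:hide} follows the same idea of shrinking supports by hiding names. On the algorithmic side, nominal and equivariant unification~\cite{upg,cheney10} solve constraints over free term algebras, without uninterpreted relations.

Section~\ref{sec:ack} draws on three known methods: building models of Ackermann sentences one witness tuple at a time~\cite{bgg}, Ramsey's stretching of indiscernible sequences~\cite{ramsey}, and searching for a downward-closed invariant in parallel with a refutation~\cite{bfm}.

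\section{Hiding Names}\label{sec:hiding}

\subsection{Completeness}\label{sec:complete}

In this subsection the signature is arbitrary. Call a type \emph{name-like} if it has the form $\ab{\nu_1}\cdots\ab{\nu_n}\nu$ with $n\ge0$.

Let $M$ be an $NL$-model. Let $B$ be a countable set of its names, with infinitely many of each name type, such that for each element of $M$ all but finitely many names in $B$ are fresh. Define $M|B$ by keeping all data elements, keeping only the names in $B$, and keeping the abstractions $\ab{b}x$ with $b\in B$ and $x$ in $M|B$.

\begin{lemma}[Hiding]\label{lem:hide}
$M|B$ is a substructure of $M$ and a nominal model. Let $\phi$ be in negation normal form, with no existential quantifier over a name-like type. If $\phi$ holds in $M$ at parameters from $M|B$, then it holds in $M|B$.
\end{lemma}
\begin{proof}
$M|B$ is closed under swapping and abstraction by names in $B$. It is closed under the other function symbols because they return data. The finitely many names of $B$ that are not fresh for $x$ support $x$ in $M|B$. If $b'\fresh x$, then $b\fresh x$ is equivalent to $(b\;b')x=x$, so this support is least. The axioms are now immediate.

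At a type that is not name-like, $M|B$ has the same elements as $M$. This follows by induction on the type, since $\ab{a}x=\ab{b}(a\;b)x$ for $b\in B$ fresh for $x$. The last claim follows by induction on $\phi$, reading $\new$ universally by~\eqref{eq:new}.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\phi$ be a sentence in negation normal form in which no existential quantifier over a name-like type is in the scope of a universal quantifier. If $\phi$ is consistent, then it is satisfiable.
\end{theorem}
\begin{proof}
Read existentially each $\new$ that is outside the scope of all universal quantifiers. Then $\phi$ is equivalent to some $\exists\bar z.\phi'$ with $\phi'$ as in Lemma~\ref{lem:hide}. Take a countable $NL$-model $M$ of $\phi$, fix witnesses $\bar z$, and enumerate the elements of $M$ of all types.

Put into $B$ finitely many names from which the name-like entries of $\bar z$ can be built. Then, for each $n$ and each name type, add a name fresh for the first $n$ elements. No name is fresh for itself, so $B$ has infinitely many names of each type. Lemma~\ref{lem:hide} gives $M|B\models\phi$.
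\end{proof}

\subsection{Upper bounds}

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $\phi=\bar Q.\chi$ be a sentence, where $\bar Q$ has no universal data quantifier. One can effectively list sentences $\phi_0,\phi_1,\ldots$ whose disjunction is equivalent to $\phi$ in nominal models. Each $\phi_n$ is the existential closure of a conjunction of instances of $\chi$ and formulas $\forall a{:}\nu.\theta$ with $\theta$ quantifier-free.
\end{lemma}
\begin{proof}
Read each $\new$ in $\bar Q$ existentially. Supports are finite, and all names fresh for $\bar z$ are conjugate over $\bar z$. Hence $\forall a.\xi(\bar z,a)$ is equivalent to the disjunction, over $n$, of
\[
\exists s_0\ldots s_n.\ \bigwedge_{i\ge1}s_0\not\eq s_i\ \wedge\
\forall a.\Bigl(a\fresh\bar z\vee\bigvee_{i\ge1}a\eq s_i\Bigr)\ \wedge\
\bigwedge_{i\ge0}\xi(\bar z,s_i).
\]
Apply this to each universal quantifier of $\bar Q$, and move the countable disjunctions out through $\exists$ and $\wedge$.
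\end{proof}

\begin{corollary}\label{cor:upper}
Satisfiability for $[w]$ is $\Sigma^0_1$ if $w$ avoids $\forall\exists$, and is $\Sigma^0_2$ if $w$ avoids $\forall\En$.
\end{corollary}
\begin{proof}
Unfold the prefix up to its first universal data quantifier. In the first case $\chi$ has no existential data quantifier. A model of $\phi_n$ therefore remains a model when cut down to finitely many orbits that include the outer witnesses, and we can search for such a model. In the second case Theorem~\ref{thm:complete} applies to each $\phi_n$, so its satisfiability is $\Pi^0_1$.
\end{proof}

\begin{proposition}\label{prop:ramsey}
Satisfiability for the nominal Ramsey class is NEXPTIME-complete.
\end{proposition}
\begin{proof}
Hardness is inherited from the classical class~\cite{lewis}, using the trivial action on data.

For the upper bound, use~\eqref{eq:new} to write the sentence as $\phi=\exists\bar z.\bar Q.\chi$, where $\bar Q$ consists of existential data quantifiers and universal name quantifiers, and $\chi$ is universal. Let $n$ be the number of quantifiers. Take a nominal model $M$ and witnesses $\bar z$, and let $S$ be the set of entries of $\bar z$ that are names.

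We choose names $b_1,\ldots,b_n$ and witnesses for $\bar Q$. Call a partial assignment to $\bar Q$ \emph{canonical} if each universal variable receives a name in $S$, a $b_j$ already used, or the first unused $b_j$. At stage $i=0,\ldots,n$, first choose $b_i$ (if $i>0$) fresh for everything chosen so far. Then choose the witnesses required by those canonical assignments that use exactly $b_1,\ldots,b_i$.

Let $B$ consist of $S$, the $b_i$, and the names fresh for everything chosen. In $M|B$, a canonical assignment using $b_1,\ldots,b_i$ is supported by $S\cup\{b_1,\ldots,b_i\}$, and so is $\bar z$. By equivariance, it suffices to check $\bar Q$ on canonical assignments. Thus $\phi$ holds in the substructure of $M|B$ formed by the orbits of the chosen data elements (we may assume there is one).

This model has $2^{O(n\log n)}$ orbits and supports of size at most $n$. Its relations can be tabulated, and $\phi$ evaluated, over a pool of $O(|\phi|^2)$ names. So it can be guessed and checked in exponential time.
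\end{proof}

\section{The Nominal Ackermann Class}\label{sec:ack}

We now show that satisfiability is $\Sigma^0_1$ for sentences
\begin{equation}\label{eq:ack}
\exists\bar c.\ \forall x{:}\delta.\ \forall\bar a{:}\nu.\ \exists y_1\ldots y_m{:}\delta.\ \psi(\bar c,x,\bar a,\bar y),
\end{equation}
where $\psi$ is quantifier-free and $\bar c$ may include both names and data. Searching for an orbit-finite model is not enough (Remark~\ref{rem:infinite}). We shall search instead for a finite description of an infinite stock of orbits from which a model can be assembled.

\subsection{Profiles}

Fix an orbit-finite model $C$ and values $\bar c$ in it, and put $S=\supp\bar c$. A \emph{good extension} is a nominal model with substructure $C$ that satisfies $\forall x\forall\bar a\exists\bar y.\psi$ at $\bar c$. Sentence~\eqref{eq:ack} is satisfiable iff some such pair $(C,\bar c)$ has a good extension. Let
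\[
k=3+|S|+|\bar a|+(m+1)\max_{c\in C}|\supp c|.
\]

A \emph{parameter} is a name or an element of $C$. A permutation is \emph{small} if it moves at most $k$ names. A \emph{local atom} is a formal expression of one of two kinds:
\begin{itemize}
\item $\pi x\eq x$, with $\pi$ small;
\item $R(t_1,\ldots,t_n)$, where $R$ is a relation symbol of $\psi$ other than $\eq$ and $\fresh$, each $t_j$ is a parameter or a term $\pi x$ with $\pi$ small, and $x$ occurs.
\end{itemize}
The group $G$ acts on local atoms, by $\sigma(\pi x)=(\sigma\pi\sigma^{-1})x$ and the given action on parameters. There are finitely many orbits. The \emph{names of} an atom are the members of its support. Let $r\ge k$ bound their number.

\begin{definition}
A \emph{profile} is a finitely supported set $p$ of local atoms that contains $x\eq x$ and satisfies, for all $b\notin\supp p$ and $a\ne b$,
\[
((a\;b)x\eq x)\in p\iff a\notin\supp p .
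\]
Its \emph{generators} are the $\pi$ with $(\pi x\eq x)\in p$. They generate a group $H_p$.
\end{definition}

Let $e$ be a data element outside $C$ in a nominal model $M$ extending $C$. The local atoms true of $e$ form a profile $\pr(e)$ whose support is $\supp e$, and $\pr(\sigma e)=\sigma\pr(e)$. We call such a profile \emph{realizable}, and \emph{viable} if $M$ can be taken to be good.

For a finite set $X$ of names, the \emph{restriction} $p-X$ is the unique set of atoms that is supported by $\supp p\setminus X$ and agrees with $p$ on the atoms whose names avoid $X$. To see that it exists, note that every atom is conjugate over $\supp p\setminus X$ to one avoiding $X$, and any two such conjugates are conjugate over $\supp p$. It is a profile with support exactly $\supp p\setminus X$. We write $p|F$ for $p-(\supp p\setminus F)$.

For a list of profiles $\bar p$, form the nominal set
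\[
K(\bar p)=C\sqcup\bigsqcup_i G/H_{p_i},
\]
and write $x_i$ for the coset $H_{p_i}$. For a finite set $F$ of names, an \emph{$F$-term} is a parameter supported by $F$ or an expression $\pi x_i$ with $\pi\in\Sym(F)$.

\begin{lemma}\label{lem:real}
For a profile $p$ the following are equivalent.
\begin{enumerate}
\item $p$ is realizable.
\item $K(p)$ carries a model extending $C$ in which the coset $H_p$ has profile $p$.
\item $p$ has no \emph{clash}: no two local atoms with the same predicate, just one of them in $p$, have conjugate argument tuples in $K(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p=\pr(e)$, then $H_p$ fixes $e$. So $\pi H_p\mapsto\pi e$ extends the identity on $C$ to an equivariant map, and there is no clash. Thus 1 implies 3.

Given 3, extend each relation of $C$ by the conjugates of the tuples asserted in $p$. No further local relational atom becomes true. If $\pi\in H_p$ is small, then $\pi x\eq x$ has the same argument tuple as $x\eq x$, so it is in $p$. This gives 2, which implies 1.
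\end{proof}

\subsection{Tasks and solutions}

A \emph{task} is a pair $(p_0,\bar a)$ or $(c,\bar a)$, where $p_0$ is a profile, $c\in C$, and $\bar a$ now denotes values for the universal name variables.

\begin{definition}
Let $\TT$ be a $G$-invariant class of profiles. A \emph{solution} of $(p_0,\bar a)$ in $\TT$ consists of
\begin{itemize}
\item profiles $p_1,\ldots,p_n\in\TT$, with $n\le m$;
\item a model on $K(p_0,\ldots,p_n)$ that extends $C$ and has $\pr(x_i)=p_i$ for all $i$;
\item a set $F\supseteq S\cup\bar a$ of at most $k$ names, and $F$-terms $\bar y$ for which $\psi(\bar c,x_0,\bar a,\bar y)$ holds.
\end{itemize}
For a task $(c,\bar a)$ we omit $p_0$, use $c$ for $x_0$, and require $F$ to support $c$. The class $\TT$ is \emph{closed} if all tasks $(p,\bar a)$ with $p\in\TT$ and all tasks $(c,\bar a)$ have solutions in $\TT$.
\end{definition}

In a solution, every term of $\psi$ evaluates to an $F$-term. Solutions can be transported along any permutation that fixes $S$ pointwise.

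\begin{lemma}[Gluing]\label{lem:glue}
If there is a closed class $\TT$, then there is a good extension.
\end{lemma}
\begin{proof}
We build a chain of countable models starting at $C$. Every element $e\notin C$ will have profile in $\TT$ and stabilizer $H_{\pr(e)}$.

To provide witnesses for such an $e$ and names $\bar a$, take a solution of $(\pr(e),\bar a)$. Identify the orbit of $x_0$ with that of $e$, and add the orbits of $x_1,\ldots,x_n$ as new orbits. Tuples from the solution that meet a new orbit receive their truth values from the solution. All other new tuples satisfy no relation, and old tuples are unchanged.

A relational atom of $\psi(\bar c,x_0,\bar a,\bar y)$ that meets no new orbit either lies in $C$ or is a local atom about $x_0$. It therefore has the same value as in the solution, and $\psi$ holds. Elements $c\in C$ are treated in the same way. Treat every pair $(e,\bar a)$ at some stage, and take the union.
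\end{proof}

\begin{lemma}\label{lem:viable}
If there is a good extension, then the viable profiles form a closed class. Every restriction of a viable profile is viable.
\end{lemma}
\begin{proof}
Let $M$ be good and let $\psi(\bar c,e,\bar a,\bar y)$ hold in $M$. Let $F$ be the union of $S$, $\bar a$ and the supports of those entries of $e,\bar y$ that lie in $C$. Then $|F|\le k$. Choose representatives $e_i$ of the $\Sym(F)$-orbits of the other entries, with $e_0=e$ if $e\notin C$, and put $p_i=\pr(e_i)$.

The equivariant map $K(\bar p)\to M$ that fixes $C$ and sends $x_i$ to $e_i$ preserves supports. It is also injective on the values of $F$-terms. Indeed, $\pi e_i=\pi'e_j$ with $\pi,\pi'\in\Sym(F)$ implies that $i=j$ and that $\pi^{-1}\pi'$ is a generator of $p_i$. Pulling back the relations of $M$ gives a solution.

Now let $X\subseteq\supp e$, with $e\notin C$. After conjugating $e$ we may assume $X\cap S=\emptyset$. By Lemma~\ref{lem:hide}, $M|(\Name\setminus X)$ satisfies $\forall x\forall\bar a\exists\bar y.\psi$ at $\bar c$. Rename its names along a bijection $\Name\setminus X\to\Name$ that fixes $S$ and $\supp e\setminus X$ pointwise. The elements of $C$ whose supports avoid $X$ become a copy of $C$, with the same $\bar c$. We obtain a good extension in which $e$ has profile $\pr(e)-X$.
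\end{proof}

\begin{lemma}[Replacement]\label{lem:replace}
Consider a solution with profiles $\bar p$ and name set $F$. Let $\bar q$ be realizable profiles with $q_i|F=p_i|F$. Suppose that any two tuples of $F$-terms that are conjugate in $K(\bar q)$ are conjugate in $K(\bar p)$. Then there is a solution with $\bar q$ in place of $\bar p$. The conjugacy condition holds whenever $H_{q_i}\subseteq H_{p_i}$ for all $i$.
\end{lemma}
\begin{proof}
On each $K(q_i)$ use the relations supplied by Lemma~\ref{lem:real}. Let a tuple that meets the orbits of two or more $x_i$ satisfy $R$ iff it is conjugate to a tuple of $F$-terms that satisfied $R$ in the given solution.

We claim that every atom on $F$-terms keeps its truth value. If it mentions at most one $x_i$, its value is determined by $C$ and $q_i|F$. This includes freshness atoms, since $\supp x_i=\supp q_i$. An equation between different orbits remains false. For the other atoms, the conjugacy condition ensures that no false atom has become true. Hence $\psi$ still holds.

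For the last assertion, use the equivariant map $K(\bar q)\to K(\bar p)$.
\end{proof}

\subsection{Structural properties}

Put $\ell=r+3$. We next describe certain infinite classes of profiles by finite data.

\begin{definition}
A \emph{seed} is a realizable profile $p$ together with disjoint, linearly ordered subsets $I_1,\ldots,I_d$ of $\supp p$, where $d\ge0$. These are its \emph{sequences}. They have length $\ell$ and satisfy the following conditions.
\begin{enumerate}
\item[(S1)] Let $\alpha$ be a local atom. Suppose that, for each $j$, the permutation $\sigma$ maps the names of $\alpha$ in $I_j$ into $I_j$ preserving order, and that it fixes the other names of $\alpha$. Then $\alpha\in p$ iff $\sigma\alpha\in p$.
\item[(S2)] Each $I_j$ is rigid or alternating. It is \emph{rigid} if every generator fixes it pointwise. It is \emph{alternating} if every generator maps it onto itself and every 3-cycle on it is a generator.
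\end{enumerate}
The remaining names of $\supp p$ form the \emph{core}.
\end{definition}

A realizable profile is invariant under its generators. It follows that a seed is invariant under all of $\Sym(I_j)$ when $I_j$ is alternating: the parity of a permutation can be corrected on two names outside any given atom.

Now take disjoint finite ordered sets $I'_j$ of length at least $\ell$, avoiding the core. The \emph{stretch} $p'$ of the seed to these sets is defined by
\[
\alpha\in p'\iff\sigma\alpha\in p .
\]
Here $\sigma$ fixes the core, maps the names of $\alpha$ in $I'_j$ into $I_j$ preserving order, and maps the remaining names of $\alpha$ outside $\supp p$. By (S1), the choice of $\sigma$ does not matter. The stretch is a profile whose support is the union of the core and the $I'_j$. The \emph{family} of a seed consists of its stretches and their conjugates. The \emph{regions} of a stretch are its sequences, the singletons of its core, and the complement of its support.

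The following properties of stretches are read off from the seed, one atom at a time. They satisfy (S1) and (S2). They are invariant under all permutations of an alternating sequence. Their generators preserve their support. Finally, appending a new name $z$ to a sequence of $p'$ gives a stretch $p''$ with $p''-\{z\}=p'$. We do not yet claim that stretches are realizable.

\begin{lemma}[Finite description]\label{lem:finite}
If there is a good extension, then some finite union of families is closed.
\end{lemma}
\begin{proof}
For a realizable profile $p$, write $a\sim b$ if $a=b$ or some 3-cycle in $H_p$ moves both names. Alternating groups on overlapping sets of size at least 3 generate the alternating group on the union. So $\sim$ is an equivalence relation, and $\Alt(P)\subseteq H_p$ for each class $P$. Call the classes \emph{blocks}. The group $H_p$ permutes them, and $\Name\setminus\supp p$ is one of them. Every 3-cycle in $H_p$ is a generator, because $p$ is realizable and $k\ge3$.

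\emph{Few blocks.} We show that, for every $N$, the viable profiles with at most $N$ blocks are covered by finitely many families of viable profiles.

Let $p$ be such a profile and $P$ a finite block of size at least $\ell$. Every generator fixes a name in $P$, since $\ell>k$, and therefore preserves $P$. Thus $P$ is alternating, and $p$ is $\Sym(P)$-invariant. Order these blocks arbitrarily and restrict each to $\ell$ names. This gives a viable seed with support of size at most $N\ell$, of which $p$ is a stretch. Up to conjugacy there are finitely many such seeds.

For each seed, the length vectors of its viable stretches form a downward-closed subset of $[\ell,\infty)^d$, by Lemma~\ref{lem:viable}. By Dickson's lemma, this subset is a finite union of products in which each factor is a single number or all of $[\ell,\infty)$. Each product describes a family, once the sequences of fixed length are moved into the core.

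\emph{Many blocks.} Let $|F|\le k$ and let $s$ be a profile supported by $F$. Call $(F,s)$ \emph{wide} if the viable $p$ with $p|F=s$ have unboundedly many blocks. We show that a wide pair has a seed with core $\supp s$ and one rigid sequence, all of whose stretches are viable and restrict to $s$ on the core.

Let $n\ge\ell$. Take such a $p$ with sufficiently many blocks. Choose names from distinct blocks in $\supp p\setminus F$, and order them. Colour each increasing tuple $\bar u$ of at most $r$ chosen names by $p|(F\cup\bar u)$, with $\bar u$ renamed to a standard tuple. The number of colours is bounded independently of $p$. Ramsey's theorem gives a set $I$ of $n$ chosen names such that the viable profile $q=p|(F\cup I)$ satisfies (S1).

We claim that $I$ is rigid. Suppose that a generator $\pi$ of $q$ moves $a\in I$. By (S1) and $n>k$, we may shift $\pi$ so that $a$ has a successor $a'$ in $I$ that $\pi$ fixes. By (S1) again, $(a\;a')\pi(a\;a')$ is a generator. So $H_q$ contains the 3-cycle
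\[
(a\;a')\,\pi\,(a\;a')\,\pi^{-1}=(a\;a')(\pi a\;\;a').
\]
This is a generator of $q$ whose names lie in $\supp q$, and hence a generator of $p$. Then $a$ and $a'$ are in the same block of $p$, a contradiction.

Thus $q$ is a stretch of a seed of the required form. Up to renaming the sequence there are finitely many such seeds, so one occurs for infinitely many $n$. All its stretches are viable, by restriction.

\emph{The closed class.} Up to conjugacy there are finitely many pairs $(F,s)$. Choose $N$ to bound the number of blocks for all pairs that are not wide. Let $\TT$ be the union of the families found for this $N$ and for the wide pairs.

All members of $\TT$ are viable, so each relevant task has a solution with viable $p_1,\ldots,p_n$ and some name set $F$. If $(F,p_i|F)$ is not wide, then $p_i\in\TT$. If it is wide, take a stretch $q_i$ of the corresponding seed whose rigid sequence avoids $F$ and contains $\supp p_i\setminus F$. Then $q_i|F=p_i|F$. Each generator of $q_i$ fixes that sequence pointwise. It is therefore a generator of $q_i|F=p_i|F$, and then of $p_i$. So $H_{q_i}\subseteq H_{p_i}$, and Lemma~\ref{lem:replace} gives a solution in $\TT$.
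\end{proof}

To recognize a closed union of families, we need to know that lengthening sequences creates no new conjugacies.

\begin{lemma}[Deletion]\label{lem:delete}
Let $\bar q$ be stretches and $F$ a finite set of names. Let $Z$ be a set of three names outside $F$ that lies within a single region of each $q_i$. Let $z\in Z$ and $p_i=q_i-\{z\}$. Then any two tuples of $F$-terms that are conjugate in $K(\bar q)$ are conjugate in $K(\bar p)$.
\end{lemma}
\begin{proof}
Let $J_i$ be the region of $q_i$ containing $Z$. We first show that
\begin{equation}\label{eq:stab}
h\in H_{q_i}\text{ and }hz=z\quad\text{imply}\quad h\in H_{p_i}.
\end{equation}
This is trivial if $z\notin\supp q_i$. Otherwise let $L$ be the group generated by those generators of $q_i$ that fix $z$, so that $L\subseteq H_{p_i}$. If $J_i$ is rigid, then $L=H_{q_i}$. If $J_i$ is alternating, then every generator is conjugate under $\Alt(J_i)$ to a generator fixing $z$, because $|J_i|\ge k+3$. Also $\Alt(J_i)$ is normal in $H_{q_i}$. Hence $H_{q_i}=\Alt(J_i)\,L$, and the stabilizer of $z$ is $\Alt(J_i\setminus\{z\})\,L=L$. This proves~\eqref{eq:stab}.

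Suppose now that $\sigma\bar t=\bar u$ in $K(\bar q)$. For corresponding entries $\pi x_i$ and $\pi'x_i$, this means that $\pi'^{-1}\sigma\pi\in H_{q_i}$. Both $\pi$ and $\pi'$ fix $Z$ pointwise. By~\eqref{eq:stab}, it suffices to arrange that $\sigma z=z$. This already holds if $J_i$ is rigid for some $x_i$ occurring in $\bar t$.

Otherwise, for each $x_i$ that occurs, $H_{q_i}$ preserves $J_i$ and contains $\Alt(J_i)$. Put $Y=Z\cup\{\sigma z\}$. For each entry $\pi'x_i$ of $\bar u$ we have $Y\subseteq\pi'J_i$, so $\Alt(Y)$ fixes that entry. The parameters in $\bar u$ have supports avoiding $Z$. Their supports also avoid $\sigma z$, because those of the parameters in $\bar t$ avoid $z$. Thus $\Alt(Y)$ fixes $\bar u$. Since $|Y|\ge3$, some $\rho\in\Alt(Y)$ sends $\sigma z$ to $z$. Replace $\sigma$ by $\rho\sigma$.
\end{proof}

\subsection{Decidability}

Let $\TT$ be a finite union of families, each with at most $N$ regions. Call a member \emph{short} if all its sequences have length at most $T=N^m+2r+\ell$.

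\begin{lemma}[Finite test]\label{lem:test}
Suppose that all short members of $\TT$ are realizable, and that their tasks and all tasks $(c,\bar a)$ have solutions in $\TT$. Then $\TT$ is closed.
\end{lemma}
\begin{proof}
We use two inductions on the size of the support. In both, let $p\in\TT$ have a sequence $I$ longer than $T$. Then $p-\{z\}\in\TT$ for every $z\in I$.

First, every member is realizable. Suppose that $p$ has a clash, and let $F$ be the set of at most $2r$ names of the two atoms. Choose three names $Z\subseteq I\setminus F$ and $z\in Z$. By Lemma~\ref{lem:delete}, the same atoms clash in $p-\{z\}$. This contradicts the induction hypothesis.

Second, every task $(p,\bar a)$ has a solution. Choose $z\in I\setminus(S\cup\bar a)$ and put $p_0=p-\{z\}$. By induction, $(p_0,\bar a)$ has a solution with profiles $p_1,\ldots,p_n\in\TT$ and name set $F$. Swapping $z$ with an unused name does not change this task. So we may assume that $z$ is outside $F$ and all the $\supp p_i$.

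The set $I\setminus(F\cup\{z\})$ has more than $N^m$ elements. Hence two of them lie in the same region $J_i$ of $p_i$ for every $i\ge1$. Let $Z$ consist of these two names and $z$. Put $q_0=p$. For $i\ge1$, obtain $q_i$ from $p_i$ by appending $z$ to $J_i$ if $J_i$ is a sequence. Otherwise $J_i$ is the complement of the support, and we put $q_i=p_i$.

Each $q_i$ belongs to $\TT$, so is realizable. It has $Z$ within one region and satisfies $q_i-\{z\}=p_i$. Lemmas~\ref{lem:delete} and~\ref{lem:replace} now give a solution of $(p,\bar a)$.
\end{proof}

\begin{theorem}\label{thm:ack}
If $w$ does not copy and avoids $\forall\En$, then satisfiability for $[w]$ is $\Sigma^0_1$. Satisfiability and consistency are decidable for the nominal Ackermann class.
\end{theorem}
\begin{proof}
Consider first a sentence~\eqref{eq:ack}. By Lemmas~\ref{lem:glue}, \ref{lem:finite} and~\ref{lem:test}, it is satisfiable iff some pair $(C,\bar c)$ and some finite list of seeds meet the hypotheses of Lemma~\ref{lem:test}. These are finite data. Realizability is decidable by Lemma~\ref{lem:real}, since $K(p)$ is orbit-finite. Up to permutations fixing $S$ pointwise, only finitely many profiles and tasks need checking, and a solution is a finite object that can be verified. So satisfiability of~\eqref{eq:ack} is $\Sigma^0_1$.

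By Corollary~\ref{cor:upper}, it remains to consider sentences in $[w]$ whose prefix contains $\forall\exists$. From its first $\forall$ onwards, such a prefix matches $\forall\An\exists^*$ apart from occurrences of $\new$. Move these in front of the existential quantifiers, using
\[
\exists y.\new b.\xi\iff\new b.\exists y.(b\fresh y\wedge\xi),
\]
which follows from~\eqref{eq:new}, and then read them universally. Apply Lemma~\ref{lem:unfold} to the earlier part of the prefix. Each resulting $\phi_n$ can be put in the form~\eqref{eq:ack}. This proves the first claim.

On the nominal Ackermann class, satisfiability equals consistency by Theorem~\ref{thm:complete}. It is therefore also $\Pi^0_1$, and hence decidable.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Two observations, valid in all $NL$-models, help us to place sentences in prefix classes.

First, consider a conjunction of sentences of $[w]$ in which every $\new$ precedes all universal quantifiers. Suppose that at most one conjunct has an existential data quantifier after a universal quantifier. Then the conjunction is equivalent to a sentence of $[w]$: share the universal data variables and concatenate the name blocks.

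Second, by equivariance a \emph{closed} formula $\new\bar b.\xi$ asserts $\xi$ for all tuples of distinct names. So a closed formula $\forall\bar a{:}\nu.\xi(\bar a)$ is equivalent to $\new\bar b.\bigwedge\xi(\bar a')$, where $|\bar b|=|\bar a|$ and $\bar a'$ ranges over the tuples of entries of $\bar b$. An initial $\An$ is therefore free of cost when no existential data quantifier follows it.

We write $a\in x$ for $\neg(a\fresh x)$.

\subsection{Picking names}

Our first reduction places a first-order structure on the names. A similar use of $\forall^*\exists^*$ sentences appears in~\cite{hk}, where it is credited to Boja\'nczyk.

\begin{proposition}\label{prop:pick}
If $w$ picks names, then on $[w]$ satisfiability is $\Sigma^0_1$-hard, consistency is undecidable, and the two differ.
\end{proposition}
\begin{proof}
We use Trakhtenbrot's theorem for relational first-order sentences $\theta=\forall\bar u\exists\bar v.\theta_0$. The finitely satisfiable ones form a $\Sigma^0_1$-complete set that is recursively inseparable from the unsatisfiable ones~\cite{bgg}.

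Regard $\bar u,\bar v$ as name variables, and obtain $\theta_0^x$ by giving each relation symbol an extra argument $x$. Put
\[
\theta^x=\forall\bar u\exists\bar v.\,(\bar u\in x\supset\bar v\in x\wedge\theta_0^x).
\]
The sentences
\[
\exists x\exists a.(a\in x\wedge\theta^x)
\qquad\text{and}\qquad
(\exists x\exists a.\,a\in x)\wedge\forall x.\theta^x
\]
can be written in $[\An\En]$ and $[\forall\En]$ respectively. Any $NL$-model of either gives a model of $\theta$ on a set $\{a\mid a\in x\}$. In a nominal model this set is finite. Conversely, if $\theta$ has a model of size $n$, take as data the $n$-tuples of distinct names, each carrying a copy of that model.

This proves the first two claims. The third follows because consistency is $\Pi^0_1$.
\end{proof}

\subsection{Copying}

\begin{proposition}\label{prop:copy}
If $w$ copies, then satisfiability for $[w]$ is $\Pi^0_1$-hard. If $w$ also contains $\An\En$, it is $\Sigma^0_2$-hard.
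\end{proposition}
\begin{proof}
For deterministic counter machines, divergence on input $0$ is $\Pi^0_1$-complete and divergence on some input is $\Sigma^0_2$-complete~\cite{rogers}. Given a machine with $d$ counters, use relations $\rel{Zero}(x,a)$, $\rel{In}(x,a)$, $\rel{Last}(x,a)$, $\rel{Succ}(x,a,b)$, and $\rel{Conf}_q(x,a_1,\ldots,a_d)$ for each state $q$.

Horn clauses with prefix $\forall\bar a\forall x$ describe the run inside $x$. The initial configuration has an $\rel{In}$-name in its first counter and a $\rel{Zero}$-name in the others. An increment follows $\rel{Succ}$ forwards, a decrement follows it backwards, and a zero branch is taken at a $\rel{Zero}$-name. A last clause forbids the halting state. We add
\[
\new a\new b.\forall x\exists y\forall u\forall v.\ \rel{Last}(x,a)\wedge b\fresh x\ \supset\ \rel{Succ}(y,a,b)\wedge\rel{Last}(y,b)\wedge\kappa ,
\]
where $\kappa(x,y,u,v)$ says that the $\rel{Zero}$, $\rel{In}$ and $\rel{Succ}$ facts about $u,v$ pass from $x$ to $y$. This has pattern $\forall\exists\An$. For the patterns $\forall\forall\exists$ and $\forall\exists\forall$, use a new atom $L(x,y)$ in place of $\forall u\forall v.\kappa$, and add $\forall u\forall v\forall x\forall y.(L(x,y)\supset\kappa)$.

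Suppose that, in a nominal model of these sentences, some $x$ has a $\rel{Succ}$-path of length $n$ from a $\rel{Zero}$-name to a name satisfying $\rel{In}$ and $\rel{Last}$. Then other elements carry arbitrarily long extensions of this path. A halting run on input $n$ could be followed along one of them, so the machine diverges on $n$.

Conversely, suppose that it diverges on $n$. Take as data all lists $(a_0,\ldots,a_j)$ of distinct names with $j\ge n$. Let $a_i$ represent $i$, let $\rel{In}$ mark $a_n$, and let $\rel{Conf}$ record the configurations of the run that fit in the list. This is a model.

For $\Pi^0_1$-hardness, assert that such a path of length $0$ exists. For $\Sigma^0_2$-hardness, assert instead that there are $x$ and a $\rel{Zero}$-name $a_0\in x$ such that a new relation $\rel{Lt}(x,\cdot,\cdot)$ is a strict partial order and
\[
\forall a\exists b.\ a\in x\supset
(\rel{In}(x,a)\wedge\rel{Last}(x,a))\vee(b\in x\wedge\rel{Succ}(x,a,b)\wedge\rel{Lt}(x,a,b)).
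\]
Since $\supp x$ is finite, this gives a path of some length $n$. In the list model it holds of any list of length $n+1$.
\end{proof}

\subsection{Counting with alternating groups}

With the pattern $\forall\exists$, no universal quantifier is available for copying. We now make equivariance do that work.

A \emph{program} has finitely many states, including an initial state and a failure state, and counters $1,\ldots,d$. Each transition has one of the operations $\rel{inc}\,l$, $\rel{dec}\,l$, $\rel{zero}\,l$ and $\rel{guess}\,l$. The operation $\rel{dec}\,l$ is enabled when counter $l$ is positive, $\rel{zero}\,l$ is enabled when it is zero, and the others are always enabled. The operation $\rel{guess}\,l$ has one outcome for each possible new value of counter $l$.

An \emph{invariant} is a set $W$ of configurations that contains one in the initial state and none in the failure state, and such that every transition enabled at a member of $W$ has some outcome in $W$.

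\begin{lemma}\label{lem:program}
From a program one can compute a sentence that is satisfiable iff the program has an invariant. It can be written in $[w]$ for any $w$ containing $\forall\exists$ and $\forall\En$. If the program does not use $\rel{zero}$, it can be written in $[\forall\exists]$.
\end{lemma}
\begin{proof}
\emph{The sentence.} Use relations $Q_q(x)$ for states and $P_1(x,a),\ldots,P_d(x,a)$. Let $P_0(x,a)$ abbreviate $a\fresh x$, and write $P_i(x)$ for the set $\{a\mid P_i(x,a)\}$. Universal sentences assert the following about every $x$:
\begin{itemize}
\item $x$ has exactly one state, which is not the failure state;
\item $P_0(x),\ldots,P_d(x)$ partition the names;
\item every 3-cycle within one $P_i(x)$ fixes $x$.
\end{itemize}
An element $x$ \emph{codes} the configuration $(q,\bar v)$ if $Q_q(x)$ holds and $|P_l(x)|=v_l+2$ for all counters $l$. An existential sentence asserts that some element codes a configuration in the initial state. If $\rel{zero}$ is used, we also assert that $Z_l(x)$ holds iff $|P_l(x)|\le2$. This is the only use of $\forall\En$.

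For a transition $\tau$ from $q$ to $q'$ we use distinct names
\[
F=\{u_0,u_0',\ldots,u_d,u_d',b\}.
\]
Its guard $\gamma_\tau$ says that $Q_q(x)$ holds and that $u_i,u_i'\in P_i(x)$ for all $i$. It also says that $b\in P_l(x)$ if the operation is $\rel{dec}\,l$, and that $b\in P_0(x)$ otherwise. For $\rel{zero}\,l$ it includes $Z_l(x)$.

Its conclusion $\theta_\tau$ says that $Q_{q'}(y)$ holds and that $u_i,u_i'\in P_i(y)$ for all $i$. It also says that $b\in P_l(y)$ if the operation is $\rel{inc}\,l$, and that $b\in P_0(y)$ otherwise. Finally, let $h$ be any counter that $\tau$ does not guess. For all $i,j\in\{0,\ldots,d\}$ of which exactly one is $h$, the conclusion includes
\begin{equation}\label{eq:test}
R^h_{ij}(x',y,\bar f)\iff\neg R^h_{ij}\bigl((u_j\;u_i')x',\ (u_j\;u_j')y,\ \bar f\bigr).
\end{equation}
Here $R^h_{ij}$ is a new relation symbol, $x'=(u_i\;u_j)x$, and $\bar f$ lists $F\setminus\{u_j\}$.

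To make one witness suffice, give each transition its own variable $u_1^\tau$ for $u_1$, and add to $\gamma_\tau$ that all the other $u_1^{\tau'}$ are fresh for $x$. The guards are then mutually exclusive. The last conjunct of our sentence is
\[
\new\bar u\,\new b.\ \forall x\exists y.\ \bigwedge_\tau(\gamma_\tau\supset\theta_\tau).
\]

\emph{From a model to an invariant.} If $x$ codes a configuration at which $\tau$ is enabled, we can choose distinct names satisfying $\gamma_\tau$ and obtain $y$ satisfying $\theta_\tau$. We claim that
\begin{equation}\label{eq:keep}
P_h(x)\setminus F=P_h(y)\setminus F
\end{equation}
for every counter $h$ that is not guessed.

Otherwise some $a\notin F$ lies in $P_i(x)\cap P_j(y)$, where exactly one of $i,j$ is $h$. Then $a,u_j,u_i'\in P_i(x')$ and $a,u_j,u_j'\in P_j(y)$. The condition on 3-cycles gives
\[
(u_j\;a)x'=(u_j\;u_i')x'\qquad\text{and}\qquad(u_j\;a)y=(u_j\;u_j')y .
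\]
Since $(u_j\;a)$ fixes $\bar f$, the two tuples in~\eqref{eq:test} are conjugate. This contradicts equivariance. So $y$ codes an outcome of $\tau$, and the coded configurations form an invariant.

\emph{From an invariant $W$ to a model.} An \emph{orientation} of a finite set is an enumeration of it up to even permutations. A set with at least two elements has exactly two. Take as data all tuples of a state and $d$ disjoint oriented finite sets of names that code a member of $W$. Interpret $Q_q$, $P_l$ and $Z_l$ in the evident way.

To interpret $R^h_{ij}$, call a triple $(x,y,\bar f)$ \emph{admissible} if at most one name in the symmetric difference of $P_h(x)$ and $P_h(y)$ is outside $\bar f$. Its \emph{flip} reverses the $i$th orientation of $x$ and the $j$th orientation of $y$, where index $0$ has no effect. Flipping is an equivariant involution on admissible triples.

No admissible triple is conjugate to its flip. A permutation witnessing this would fix $\bar f$ and preserve both $P_h(x)$ and $P_h(y)$, so it would fix their symmetric difference pointwise. It would then have the same sign on the two sets, whereas it must be odd on exactly one. Flipping therefore pairs off the orbits of admissible triples. Let $R^h_{ij}$ hold on one orbit from each pair.

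Given $x$ and names satisfying $\gamma_\tau$, choose $y$ coding an outcome in $W$, satisfying~\eqref{eq:keep}, and placing the names of $F$ as $\theta_\tau$ requires. A guessed counter is filled with new names. In each instance of~\eqref{eq:test}, the first triple is admissible and the second is its flip. So $\theta_\tau$ holds.
\end{proof}

\begin{theorem}\label{thm:hard}
Satisfiability for $[\forall\exists]$ is Ackermann-hard, and in particular is not primitive recursive. If $w$ contains $\forall\exists$ and $\forall\En$, then satisfiability for $[w]$ is $\Sigma^1_1$-hard.
\end{theorem}
\begin{proof}
Control-state reachability is Ackermann-hard for counter machines with increments, decrements and resets, started with empty counters~\cite{schnoebelen}. Replace each reset by a guess, and make the target the failure state. If the target is unreachable, then the reachable configurations of the original machine form an invariant. If some run reaches it, then by induction an invariant would contain, for each configuration of the run, one with the same state and counters at least as large. So there is no invariant. Apply Lemma~\ref{lem:program}, whose construction takes polynomial time.

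The existence of an infinite branch in a recursive subtree of $\mathbb{N}^*$ is $\Sigma^1_1$-complete~\cite{rogers}. With zero tests, write a program that is deterministic except for its guesses. It clears its counters and then repeatedly guesses the next entry of a sequence, failing if the sequence leaves the tree. It has an invariant iff the tree has an infinite branch.
\end{proof}

\begin{remark}\label{rem:infinite}
A program that increments forever gives a satisfiable sentence of $[\forall\exists]$ whose nominal models all have supports of unbounded size. This sentence has no orbit-finite model.
\end{remark}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:complete} and Proposition~\ref{prop:pick} show that consistency and satisfiability coincide exactly when $w$ does not pick names. We now take the cases in order.
\begin{enumerate}
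\item Proposition~\ref{prop:ramsey} applies if $w$ avoids $\forall\exists$. Theorems~\ref{thm:ack} and~\ref{thm:hard} apply if it does not.
\item Satisfiability equals consistency, so it is $\Pi^0_1$. Hardness is Proposition~\ref{prop:copy}.
\item Here $w$ contains $\An\En$. Use Corollary~\ref{cor:upper} and Proposition~\ref{prop:copy}.
\item Hardness is Theorem~\ref{thm:hard}. A nominal model has a countable elementary substructure containing all names, and the existence of a countable nominal model is a $\Sigma^1_1$ statement.
\item Here $w$ picks names, does not copy, and avoids $\forall\exists$ or $\forall\En$. The upper bound is Corollary~\ref{cor:upper} or Theorem~\ref{thm:ack}, and hardness is Proposition~\ref{prop:pick}.
\end{enumerate}
Consistency equals satisfiability in cases 1 and 2. It is undecidable in the other cases by Proposition~\ref{prop:pick}.
\end{proof}

\begin{remark}\label{rem:abs}
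Abstraction types do not change the classification, if a quantifier over $\ab{\nu}\tau$ is counted as one over $\tau$. Indeed, $Qz{:}\ab{\nu}\tau.\xi(z)$ is equivalent to $\new a.Qx{:}\tau.\xi(\ab{a}x)$. After this replacement, push swappings inside abstractions. The axioms then remove abstractions from equations and freshness formulas. Replace an atom $R(\ab{a}t,\bar u)$ by $\new b.R'(b,(a\;b)t,\bar u)$, and move $\new b$ to the end of the prefix. Models are translated in one direction by $R'(b,x,\bar u)\iff R(\ab{b}x,\bar u)$, and in the other by $R(z,\bar u)\iff\new b.\exists x.(z\eq\ab{b}x\wedge R'(b,x,\bar u))$.
\end{remark}

\section{Conclusions}

We have determined which relational prefix classes of nominal logic are decidable, how undecidable the others are over nominal sets, and where Pitts' axioms, and hence \NLseq{}, are complete. Incompleteness comes only from existential name quantifiers under universal ones. Equivariance, although it is expressed by universal axioms, takes the Ackermann class beyond primitive recursive complexity without making it undecidable.

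Several questions remain.
\begin{itemize}
\item Our procedure for the nominal Ackermann class runs two searches in parallel and gives no explicit time bound. We do not know whether the problem is Ackermann-complete.
\item Name quantifiers were counted in blocks. Bounding their number may produce further decidable classes, for example with a single existential name after a single universal name.
\item Theorem~\ref{thm:complete} allows function symbols, but the classification does not. Restricted use of function symbols, and the intuitionistic calculus of~\cite{cheney13}, are natural next cases.
\end{itemize}

\end{document}
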